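# Final-state predictability in two-way coupled atmosphere–ocean models: the uncertainty exponent and a law at finite resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that a bistable ocean coupled to a fast chaotic atmosphere has a basin boundary of almost full dimension. We prove this for a class of deterministic two-way coupled models with timescale ratio $\varepsilon$. For a uniformly hyperbolic atmosphere with one positive Lyapunov exponent $\lambda_*$, the Hausdorff and box codimensions of the boundary are $(1+o(1))\,\varepsilon\kappa/\lambda_*$, where $\kappa$ is the instability rate of the averaged ocean at its edge state. The chaotic saddle need not be hyperbolic, and its cross-boundary Lyapunov exponent may be negative. We also obtain the distribution of forecast probabilities at finite resolution and the error of the best forecast, including its prefactor. Finally, we show that the dimension tends to the full dimension for a class of non-uniformly hyperbolic atmospheres with any number of positive exponents.

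## 1. Introduction

Several components of the climate, among them the Atlantic Meridional Overturning Circulation (AMOC), may settle into either of two states under the same forcing. It can be hard to predict which one will be reached. If the initial condition is known to precision $\delta$, the fraction of phase space with an uncertain outcome scales as $\delta^\alpha$. The uncertainty exponent $\alpha$ is the box codimension of the basin boundary [1].

Mehling, Börner and Lucarini [2] coupled Stommel's ocean to the Lorenz-84 atmosphere and obtained $\alpha\approx0.001$–$0.003$ by numerically evaluating

$$\alpha\approx\frac{\text{escape rate from the chaotic saddle}}{\text{maximal Lyapunov exponent}}.\tag{1}$$

This relation [3] rests on a conjecture of Hunt, Ott and Yorke about information dimensions [4]. In view of similar findings in [5], the authors of [2] proposed that bistability, fast chaos and weak coupling generally produce a boundary of almost full dimension.

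Rigorous dimension formulas are known for invariant graphs of one-way coupled systems [6–8] and, recently, for generic uniformly expanding surface repellers [9]. Keller [10] studied the uncertainty exponent of intermingled basins, also with one-way coupling. Feedback on the atmosphere can take a model outside these settings, because the slow Lyapunov exponent and the averaged instability rate can then have opposite signs [11]. The saddle computed in [2] indeed has only one positive exponent. Moreover, a dimension describes only the limit $\delta\to0$. For $\alpha=0.002$, even $\delta=10^{-16}$ gives $\delta^\alpha\approx0.93$, so the prefactor matters more than the exponent.

Here we address both points. We introduce the models in Section 2 and determine the outcome and lifetime of chaotic transients in Section 3. In Section 4 we prove (1) to leading order in the timescale ratio (Theorem 1) and derive a predictability law valid for all $\delta\le\varepsilon$ (Theorem 2). We then prove almost full dimension without uniform hyperbolicity (Theorem 3). Sections 5 and 6 discuss the scope of the results.

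We use Dolgopyat's method of standard pairs [12,13]. Section 3 gives deterministic counterparts of results on the exit of a diffusion from a saddle [14,15].

## 2. A class of atmosphere–ocean models

### 2.1. Components and coupling

The atmosphere $x$ lies in a compact domain $N$ of a Riemannian manifold, and the ocean $\theta$ in a compact domain $K\subset\mathbb R^d$. On $X=N\times K$, of dimension $D$, we iterate

$$F(x,\theta)=\big(f(x,\theta),\ \theta+\varepsilon\,\omega(x,\theta)\big)\tag{2}$$

and write $z_n=(x_n,\theta_n)=F^nz$. The maps $f,\omega$ are smooth near $X$. They may depend smoothly on $\varepsilon$, in which case frozen and averaged quantities are evaluated at $\varepsilon=0$. The dependence of $f$ on $\theta$ need not be weak. Positive constants $c,C$ never depend on $\varepsilon$ or $\delta$.

**(H1) Chaotic atmosphere.** Each $f_\theta=f(\cdot,\theta)$ embeds $N$ in its interior, and $\bigcap_nf_\theta^nN$ is a mixing uniformly hyperbolic attractor with one unstable direction. We also allow the $f_\theta$ to be expanding circle maps.

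Let $\mu_\theta$ be the SRB measure of $f_\theta$ and $\lambda(\theta)$ its positive exponent. Put

$$\bar g(\theta)=\int g(x,\theta)\,d\mu_\theta,\qquad \Sigma(\theta)=\lim_{n\to\infty}\frac1n\operatorname{Cov}_{\mu_\theta}\sum_{k<n}\omega(f_\theta^kx,\theta).$$

The mean $\bar g$ is smooth for smooth $g$, and $\lambda,\Sigma$ are Hölder continuous [16,17]. Let $\phi^t$ be the flow of the averaged ocean $\dot\theta=\bar\omega(\theta)$.

**(H2) Edge state.** The field $\bar\omega$ points into $K$ on $\partial K$. It has a hyperbolic equilibrium or periodic orbit $\Gamma$ with exactly one unstable exponent $\kappa>0$. The stable set $W$ of $\Gamma$ in $K$ is a compact hypersurface dividing $K$ into two sides $K_\pm$. Every averaged orbit in $K_\pm$ enters a relatively open set $U_\pm$ with $\overline{U}_\pm\subset K_\pm$.

**(H3) Bistability.** For small $\varepsilon$, $F(X)\subset\operatorname{int}X$, and $F$ has two attractors with disjoint open basins $\mathcal B_\pm\supset N\times U_\pm$.

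Write $U=U_+\cup U_-$, let $\lambda_*$ be the time mean of $\lambda$ on $\Gamma$, and set

$$\alpha_0=\varepsilon\kappa/\lambda_*.$$

### 2.2. The cross-boundary coordinate

Let $u_0$ be a smooth defining function of $W$, positive on $K_+$. The smooth function $h=\nabla u_0\cdot\bar\omega/u_0$ has mean $\kappa$ on $\Gamma$. Since $\Gamma$ attracts $W$ exponentially, $\kappa-h$ is, on $W$, the derivative along the flow of a smooth function $\beta$. Extend $\beta$ to $K$ and put $u=u_0e^\beta$. Then

$$\nabla u\cdot\bar\omega=\kappa u+O(u^2).\tag{3}$$

At an equilibrium $\Gamma$, the vector $\nabla u$ is the left unstable eigenvector.

**(H4) The weather pushes across the boundary.** The variance $\sigma^2=\nabla u\cdot\Sigma\nabla u$ does not vanish identically on $\Gamma$.

At an equilibrium, Livšic's theorem reduces (H4) to finding one atmospheric periodic orbit on which $\nabla u\cdot\omega$ has nonzero mean. Some such condition is needed, since the boundary is smooth when $\omega$ does not depend on $x$.

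For $w\in W$ define

$$s(w,t)^2=\int_t^\infty e^{-2\kappa r}\sigma^2(\phi^rw)\,dr.\tag{4}$$

We have $s(w,t)=e^{-\kappa t}s(\phi^tw,0)\asymp e^{-\kappa t}$, because $s(\cdot,0)$ is continuous and positive.

Fix a small $u_*>0$ such that $\{|u|\le2u_*\}$ misses $\overline U$. By (3), $|u|$ grows at rate at least $\kappa/2$ while $|u|\le u_*$. By compactness, all averaged orbits from $\{|u|\ge u_*\}$ enter some compact $U'\subset U$ in bounded time. Choose a compact $U''\subset U$ containing $U'$ in its relative interior.

Consider an averaged orbit that avoids $U'$ during $[0,t]$. It satisfies $|u|\le u_*$ except on a final interval of bounded length, so $\int_0^t|u|\,dr\le C$. Apart from bounded initial and final intervals it stays near $\Gamma$, so its distance from $\Gamma$ at time $r$ is at most $C(e^{-cr}+e^{-c(t-r)})$. Hence

$$|u(\phi^t\theta)|\asymp e^{\kappa t}|u(\theta)|,\qquad \int_0^t\lambda(\phi^r\theta)\,dr=\lambda_*t+O(1),\tag{5}$$

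with constants independent of $t$.

### 2.3. Ensembles of initial conditions

We recall the standard-pair construction [12,13]. Replacing $F$ by a fixed iterate preserves the form (2) and the basins, and only rescales the averaged time. We may therefore assume that $DF$ maps a cone field around the fast unstable direction strictly into itself and stretches its vectors by at least 4.

The stretching $J_n(z)$ of a unit cone vector is then comparable to $\|DF^n(z)\|$. By bounded distortion, $J_n(z)\asymp J_n(z')$ whenever $\sum_{k\le n}\operatorname{dist}(z_k,z'_k)\le C$.

A *standard pair* $\ell$ consists of a curve and a probability density on it. The curve is tangent to the cones, has bounded curvature, and has length in $[r_0/2,r_0]$ for a small fixed $r_0$. Its slow coordinate has first and second derivatives $O(\varepsilon)$. The density has bounded logarithmic derivative. Write $\mathbb P_\ell,\mathbb E_\ell$ for probability and expectation, and $\theta_\ell$ for the slow coordinate of the midpoint.

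With suitable constants, $F$ preserves the bounds on slope, curvature and density, so the image of a pair can be cut into pairs. A fixed cutting rule gives a Markov chain $\ell_n$ with $z_n\in\ell_n$, and a filtration $\mathcal F_n$ of the initial curve into arcs. Let $e^{-I_n}$ be the probability of the arc of $\mathcal F_n$ containing $z$. Then $I_n$ is additive along the chain, its increments lie in $[c,C]$, and

$$I_n=\log J_n+O(1).\tag{6}$$

We also fix an ensemble: a $C^1$ probability density $\rho$, compactly supported in $\operatorname{int}X$, whose $\theta$-marginal $\bar\rho$ does not vanish identically on $W$. A partition of unity decomposes $\rho\,dz$ into $C^1$ densities on standard curves of constant $\theta$. Each is a difference of bounded multiples of standard densities. For small $r_0$ we also have $\rho\ge c$ on a box that meets $N\times W$ and is foliated by such curves. Estimates that are uniform over standard pairs thus pass to $\rho$.

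The following finite-time statements are of a known type [12,13]. Appendix A proves them in the form we need.

**Lemma 1.** Fix $T,\eta>0$ and a continuous $g$. For small $\varepsilon$ the following hold uniformly in $\ell$, with maxima over $n\le T/\varepsilon$ and constants depending on $T,\eta,g$.

(a) For all $R\ge0$, $\ \mathbb P_\ell\big(\max|\theta_n-\phi^{\varepsilon n}\theta_\ell|>R\sqrt\varepsilon\big)\le Ce^{-cR^2}$.

(b) Except with probability $Ce^{-c/\varepsilon}$,

$$\max\Big|\varepsilon\sum_{k<n}g(z_k)-\int_0^{\varepsilon n}\bar g(\phi^r\theta_\ell)\,dr\Big|\le\eta,\qquad \max\Big|\varepsilon I_n-\int_0^{\varepsilon n}\lambda(\phi^r\theta_\ell)\,dr\Big|\le\eta .$$

(c) If $\varepsilon\to0$ and $\theta_\ell\to\theta$, then $(\theta_{\lfloor t/\varepsilon\rfloor}-\phi^t\theta_\ell)/\sqrt\varepsilon$ converges in law on $[0,T]$ to the solution of

$$d\zeta=D\bar\omega(\phi^t\theta)\,\zeta\,dt+\Sigma(\phi^t\theta)^{1/2}dB_t,\qquad\zeta(0)=0,$$

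where $B_t$ is Brownian motion.

## 3. Chaotic transients near the edge state

Put $y(\ell)=u(\theta_\ell)/\sqrt\varepsilon$, so that $|y|\le C/\sqrt\varepsilon$. We *kill* the chain when $\theta_{\ell_n}$ first lies in $U''$.

We use two clocks: the ordinary clock $\tau_n=\varepsilon n$ and the *resolution clock* $\tau_n=\varepsilon I_n/\lambda_*$. For either one, let $n(t)=\min\{n:\tau_n\ge t\}\le C(1+t)/\varepsilon$ and $\ell(t)=\ell_{n(t)}$.

Suppose that $\varepsilon\to0$, $\theta_\ell\to w\in W$, $y(\ell)\to y\in\mathbb R$, and $t$ converges to a finite limit. By Lemma 1(b) and (5), $\varepsilon n(t)$ tends in probability to a number $t'=\lim t+O(1)$. By (3), $\nabla u(\phi^rw)^{\mathsf T}D\phi^r(w)=e^{\kappa r}\nabla u(w)^{\mathsf T}$. Lemma 1(c) therefore gives

$$y(\ell(t))\Rightarrow e^{\kappa t'}(y+vZ),\qquad v^2=s(w,0)^2-s(w,t')^2.\tag{7}$$

Here $Z$ is standard normal, with distribution function $\Phi$. Always $v\le C$, and $v\ge c$ once $t$ exceeds a fixed $t_0$.

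### 3.1. Outcome of a transient

**Lemma 2.** If $\pm y(\ell)\ge0$, then $1-\mathbb P_\ell(\mathcal B_\pm)\le Ce^{-cy(\ell)^2}$. If $\varepsilon\to0$, $\theta_\ell\to w\in W$ and $y(\ell)\to y$, then

$$\mathbb P_\ell(\mathcal B_\pm)\to\Phi\big(\pm y/s(w,0)\big).$$

*Proof.* By (5), there is a $T$ such that every averaged orbit in $K_+$ either enters $U'$ or multiplies $u$ by at least 4 within time $T$. Let $y(\ell)\ge1$, and apply Lemma 1(a) with $R$ a small fixed multiple of $y(\ell)$. Except with probability $Ce^{-cy(\ell)^2}$, the true orbit either enters $N\times U_+$ or at least doubles $y$.

Thus $m(y)=\sup\{1-\mathbb P_\ell(\mathcal B_+):y(\ell)\ge y\}$ satisfies

$$m(y)\le Ce^{-cy^2}+m(2y)\qquad(y\ge1),$$

with $m(y)=0$ for $y>C/\sqrt\varepsilon$. Summing gives the first claim. The other sign is symmetric.

For the second claim, write $\mathbb P_\ell(\mathcal B_\pm)=\mathbb E_\ell\mathbb P_{\ell(t)}(\mathcal B_\pm)$. Use (7) and the first claim, letting $\varepsilon\to0$ and then $t\to\infty$. ∎

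In particular, for small $\varepsilon$,

$$\mathbb P_\ell(\mathcal B_\pm)\ge c\quad\text{whenever }|y(\ell)|\le2.\tag{8}$$

### 3.2. Lifetime of a transient

A dimension involves arbitrarily long times at fixed $\varepsilon$, where (7) does not apply. We reach these times using the weight

$$V(\ell)=(1+|y(\ell)|)^{-2},$$

which is integrable in $y$ and satisfies $V\ge c\varepsilon$. Let $G_t$ be the event that $|y(\ell(t))|\le1$ and $|u(\theta_{\ell_n})|\le u_*$ for all $n\le n(t)$.

**Lemma 3.** Let $0<\eta<\kappa$. For small $\varepsilon$ and either clock,

$$\mathbb E_\ell\big[V(\ell(t));\ \text{not killed by }n(t)\big]\le Ce^{-(\kappa-\eta)t}V(\ell)\qquad(t\ge0),\tag{9}$$

$$\mathbb P_\ell(G_t)\ge ce^{-(\kappa+\eta)t}\qquad(t\ge t_0,\ |y(\ell)|\le1).\tag{10}$$

*Proof.* Denote the left side of (9) by $P_tV(\ell)$. We first find constants $C_*\ge1$ and $c_*>0$, *independent of $T$*, such that for every $T$ and all $\varepsilon<\varepsilon(T)$,

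$$\begin{aligned}P_tV(\ell)&\le C_*e^{-\kappa t}V(\ell)&&(0\le t\le2T),\\ \mathbb P_\ell(G_t)&\ge c_*e^{-\kappa t}&&(t_0\le t\le2T,\ |y(\ell)|\le1).\end{aligned}\tag{11}$$

It suffices to bound the limits along sequences with $\varepsilon\to0$ on which $t$ and $\theta_\ell$ converge and $y(\ell)\to y\in[-\infty,\infty]$.

*Finite $y$.* By (7),

$$\limsup P_tV(\ell)\le\mathbb E\,(1+e^{\kappa t'}|y+vZ|)^{-2}.$$

For $t\le t_0$, this is at most $(1+|y|)^{-2}\,\mathbb E(1+v|Z|)^2$.

For $t\ge t_0$, the variable $y+vZ$ has bounded density, so the expectation is at most $Ce^{-\kappa t}$. This settles $|y|\le1$. For $|y|>1$, the event $|y+vZ|\le|y|/2$ contributes at most $Ce^{-\kappa t}e^{-cy^2}$, and its complement at most $Ce^{-2\kappa t}y^{-2}$.

For $|y|\le1$ and $t\ge t_0$, Lemma 1(a) and (7) also give

$$\lim\mathbb P_\ell(G_t)=\mathbb P\big(|y+vZ|\le e^{-\kappa t'}\big)\ge ce^{-\kappa t}.$$

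*Infinite $y$.* Apply Lemma 1(a) with $R$ a small fixed multiple of $|y(\ell)|$, and Lemma 1(b) with tolerance 1. Since $y(\ell)^2\le C/\varepsilon$, the exceptional probability is at most $C_Te^{-c_Ty(\ell)^2}=o(V(\ell))$.

Outside the exceptional event, a surviving chain follows an averaged orbit that avoids $U'$. Then (5) gives $|\varepsilon n(t)-t|\le C$ and $|y(\ell(t))|\ge ce^{\kappa t}|y(\ell)|$. Hence $P_tV\le(Ce^{-2\kappa t}+o(1))V$, with $C$ independent of $T$. This proves (11).

*Iteration.* Choose $T>t_0+1$ with $2C_*e^{-\eta T}\le1\le c_*e^{\eta T}$. For $t>2T$, restart the chain at $n(T)$. The clock time that remains lies in $[t-T-C\varepsilon,\,t-T]$. By (11) and induction on $\lceil t/T\rceil$,

$$P_tV\le C_*e^{-(\kappa-\eta)(t-T-C\varepsilon)}\,C_*e^{-\kappa T}V\le C_*e^{-(\kappa-\eta)t}V,$$

$$\mathbb P_\ell(G_t)\ge c_*e^{-\kappa T}\,c_*e^{-(\kappa+\eta)(t-T)}\ge c_*e^{-(\kappa+\eta)t}.\qquad∎$$

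Let $S_n$ be the $\rho$-probability of avoiding $N\times U$ up to step $n$. With the ordinary clock, Lemma 3 yields

$$c\sqrt\varepsilon\,e^{-(\kappa+\eta)\varepsilon n}\le S_n\le C\varepsilon^{-1}e^{-(\kappa-\eta)\varepsilon n}.\tag{12}$$

So the upper and lower escape rates are both $(1+o(1))\,\varepsilon\kappa$.

## 4. Fractal basin boundary and predictability

### 4.1. Growth of a measurement error

From now on we use the resolution clock, with $t=\varepsilon\log(1/\delta)/\lambda_*$.

**Lemma 4.** Let $\delta\le\varepsilon$, let $z\in\ell$, and suppose the ball $B(z,\delta)$ lies in $X$.

(a) If the chain of $z$ is killed by step $n(t)$, the ball lies in one basin.

(b) Up to a remainder of mass $Ce^{-\varepsilon^{-1/4}}$, normalized volume on the ball is a mixture of measures, each carried by some iterate of $F$ onto a standard pair $\ell'$ with $|\theta_{\ell'}-\theta_{\ell(t)}|\le C\varepsilon^{3/4}$.

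*Proof.* By (6), $\delta J_{n(t)}\asymp1$. For $z'$ in the ball, put $d_k=\operatorname{dist}(z_k,z_k')$. Taylor's formula and $\|DF^{k-j}(z_j)\|\le CJ_k/J_j$ give

$$d_k\le CJ_k\delta+C\sum_{j<k}(J_k/J_j)\,d_j^2 .$$

Since $\sum_{j<k}J_j\le CJ_k$, induction gives $d_k\le2CJ_k\delta$ as long as $J_k\delta\le c$. Only boundedly many steps then remain before $n(t)$. Therefore $\sum_{k\le n(t)}d_k\le C$, and

$$|\theta_k-\theta'_k|\le\delta+C\varepsilon\sum_{j<k}d_j\le C\varepsilon\qquad(k\le n(t)).$$

This proves (a). Bounded distortion also gives $\delta J_{n(t)}(z')\asymp1$.

Foliate the ball by parallel chords of constant $\theta$ tangent to the cones. A chord of length $a\delta$ reaches standard length at step $n(t)+O(1+|\log a|)$, and can then be cut into standard pairs. Chords with $a<e^{-\varepsilon^{-1/4}}$ form the remainder. For the others, the additional steps move $\theta$ by $O(\varepsilon^{3/4})$. ∎

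### 4.2. Dimension of the boundary

**Theorem 1.** Assume (H1)–(H4). Let $\mathcal E$ be any set with

$$\partial\mathcal B_+\cap\partial\mathcal B_-\subset\mathcal E\subset X\setminus(\mathcal B_+\cup\mathcal B_-).$$

As $\varepsilon\to0$, its Hausdorff, lower box and upper box dimensions are all

$$D-(1+o(1))\,\frac{\varepsilon\kappa}{\lambda_*}.$$

Together with (12), this proves (1) to leading order.

*Proof. Upper bound.* It suffices to treat the largest $\mathcal E$. Fix a small $\varepsilon$ and let $\delta\to0$. By Lemma 4(a), a point within $\delta$ of the compact set $F(\mathcal E)\subset\mathcal E\cap\operatorname{int}X$ is not killed by step $n(t)$. By (9) and $V\ge c\varepsilon$, such points have volume at most

$$C\varepsilon^{-1}\delta^{\varepsilon(\kappa-\eta)/\lambda_*}.$$

Since $F$ is locally bi-Lipschitz, $\overline{\dim}_B\,\mathcal E\le D-\varepsilon(\kappa-\eta)/\lambda_*$.

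*Lower bound.* Start from a pair with $|y|\le1$. Keep the closed arcs at step $n(T)$ on which $G_T$ occurs, and repeat the construction on their images.

Each retained arc has conditional probability between $e^{-\lambda_*T/\varepsilon-C}$ and $e^{-\lambda_*T/\varepsilon}$. By (11), each parent therefore has at least $Q=c_*e^{\lambda_*T/\varepsilon-\kappa T}$ children. By (8), every retained arc meets both basins. The limiting Cantor set thus lies in $\partial\mathcal B_+\cap\partial\mathcal B_-$.

Divide mass equally among children. Arcs of generation $j$ have disjoint interiors, mass at most $Q^{-j}$, and length at least $ce^{-j(\lambda_*T/\varepsilon+C)}$. By the mass distribution principle, the Cantor set has dimension at least

$$\frac{\log Q}{\lambda_*T/\varepsilon+C}\ \ge\ 1-\frac{\varepsilon}{\lambda_*}\Big(\kappa+\frac{C'}T\Big),$$

with $C'$ independent of $T$.

An open subset of $\{|u|<\sqrt\varepsilon\}$ is smoothly foliated by such initial curves. The slicing inequality [18, 2.10.25] says that slices of dimension at least $a$ over an open subset of $\mathbb R^j$ force dimension at least $a+j$. Here it adds $D-1$. Since $\eta$ and $T$ are arbitrary, the theorem follows. ∎

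### 4.3. Predictability at finite resolution

A forecaster who knows only that the state is uniformly distributed in $B(z,\delta)$ assigns to the outcome $+$ the probability

$$p_\delta(z)=\frac{\operatorname{vol}(\mathcal B_+\cap B(z,\delta))}{\operatorname{vol}B(z,\delta)}.$$

Let $H$ be continuous on $[0,1]$ and positive on $(0,1)$, with $H(p)\le C(p(1-p))^a$ for some $a>0$. Put

$$\mathcal H(\delta)=\int H(p_\delta)\,\rho\,dz,\qquad c_H=\int_{\mathbb R}H(\Phi(y))\,dy.$$

Three choices are of interest:

- $H=\min(p,1-p)$ gives the error of the best forecast, with $c_H=\sqrt{2/\pi}$.
- $H=2p(1-p)$ gives the probability that two independent runs from the ball disagree, with $c_H=2/\sqrt\pi$.
- The binary entropy gives the basin entropy [19], computed with balls.

For $w\in W$, define $t_\delta(w)$ by $\int_0^{t_\delta(w)}\lambda(\phi^rw)\,dr=\varepsilon\log(1/\delta)$.

**Theorem 2.** Assume (H1)–(H4).

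(a) Let $\varepsilon\to0$ with $\delta\le\varepsilon$, $\theta_\ell\to w\in W$, $y(\ell)\to y\in\mathbb R$ and $t_\delta(w)\to t'<\infty$. Suppose the pairs stay in a compact subset of $\operatorname{int}X$. Then, under $\mathbb P_\ell$,

$$p_\delta\Rightarrow\Phi\left(\frac{y+\sqrt{s(w,0)^2-s(w,t')^2}\;Z}{s(w,t')}\right).\tag{13}$$

(b) Define

$$\mathcal H_0(\delta)=c_H\sqrt\varepsilon\int_Ws\big(w,t_\delta(w)\big)\frac{\bar\rho(w)}{|\nabla u(w)|}\,dS(w).$$

Then $\mathcal H_0(\delta)\asymp\sqrt\varepsilon\,\delta^{\alpha_0}$, and

$$\sup_{0<\delta\le\varepsilon}\ \frac{|\log(\mathcal H(\delta)/\mathcal H_0(\delta))|}{1+\varepsilon\log(1/\delta)}\longrightarrow0\qquad(\varepsilon\to0).\tag{14}$$

In particular, $\mathcal H/\mathcal H_0\to1$ uniformly for $e^{-C/\varepsilon}\le\delta\le\varepsilon$. For a scalar ocean with edge state $0$, normalized by $u'(0)=1$, the law reads

$$\mathcal H_0(\delta)=c_H\,\bar\rho(0)\,\sigma(0)\sqrt{\frac{\varepsilon}{2\kappa}}\;\delta^{\varepsilon\kappa/\lambda_*}.\tag{15}$$

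*Proof.* (a) The pairs of Lemma 4(b) satisfy $|y(\ell')-y(\ell(t))|\le C\varepsilon^{1/4}$. Basins are invariant, so Lemma 2 gives

$$p_\delta-\Phi\big(y(\ell(t))/s(\phi^{t'}w,0)\big)\to0$$

in probability. Now apply (7) and $s(\phi^{t'}w,0)=e^{\kappa t'}s(w,t')$.

(b) The order of $\mathcal H_0$ follows from (4) and (5). If the chain is killed, $H(p_\delta)=0$. Otherwise Lemmas 2 and 4 give

$$\min(p_\delta,1-p_\delta)\le Ce^{-cy(\ell(t))^2}+Ce^{-\varepsilon^{-1/4}},$$

and so $H(p_\delta)\le CV(\ell(t))$. By (9),

$$\mathbb E_\ell H(p_\delta)\le Ce^{-(\kappa-\eta)t}(1+|y(\ell)|)^{-2}.\tag{16}$$

It suffices to prove (14) along sequences on which $t$ converges in $[0,\infty]$.

Suppose the limit is finite. Near $W$ we have $d\theta=(1+O(u))\sqrt\varepsilon\,dy\,dS/|\nabla u|$, and by (16) the rest of $K$ contributes $O(\varepsilon)$. The bound (16) permits dominated convergence in $\mathcal H/\sqrt\varepsilon$. By (13) and the identity

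$$\int_{\mathbb R}\mathbb E\,H\big(\Phi((y+vZ)/s)\big)\,dy=c_Hs,$$

we obtain $\mathcal H/\mathcal H_0\to1$.

Suppose instead that $t\to\infty$. On $G_t$, Lemma 4(b) and (8) give $H(p_\delta)\ge c$. Integrating (10) and (16) over the ensemble yields

$$c\sqrt\varepsilon\,e^{-(\kappa+\eta)t}\le\mathcal H\le C\sqrt\varepsilon\,e^{-(\kappa-\eta)t}.$$

Thus $|\log(\mathcal H/\mathcal H_0)|\le C+\eta t$, and $\eta$ is arbitrary. ∎

### 4.4. Lyapunov exponents on the boundary

The rate $\kappa$ cannot be read off from the Lyapunov spectrum. We adapt the mechanism found for sinks in [11]. On $\mathbb R/\mathbb Z\times[-2,2]$, define $F(x,\theta)=(x',\theta')$ through the lifted equations

$$x=\frac{x'}2+\frac18\sin(b\theta)\sin\pi x',\qquad \theta'=\theta+\varepsilon\Big(\theta-\theta^3+\frac14\cos2\pi x\Big).$$

**Proposition.** For every fixed $b\in\mathbb R$, the boundary has codimension $(1+o(1))\,\varepsilon/\log2$. On a subset with the same asymptotic codimension, the upper and lower slow Lyapunov exponents are $\varepsilon(1-\pi b/32+o(1))$.

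*Proof.* The two inverse branches of $f_\theta$ have derivatives in $(0,1)$ that sum to 1. So $f_\theta$ is expanding and preserves Lebesgue measure. Hence $\bar\omega=\theta-\theta^3$, $\kappa=1$, $\lambda_*=\log2$ and $\sigma(0)^2=1/32$. The regions $\pm\theta>1/2$ are trapping, so Theorem 1 applies.

By domination there is an invariant slow direction $(e_\varepsilon,1)$, and $e_\varepsilon\to e_0$ uniformly [11]. Its one-step multiplier is $1+\varepsilon\psi+o(\varepsilon)$, where $\psi=\partial_\theta\omega+e_0\,\partial_x\omega$. At $\theta=0$, invariance means $e_0(2x)=2e_0(x)-\frac b4\sin2\pi x$. Therefore

$$e_0(x)=\frac b8\sum_{k\ge0}2^{-k}\sin(2^{k+1}\pi x),\qquad\bar\psi(0)=1-\frac{\pi b}{32}.$$

In the construction of Theorem 1, keep only those arcs on which the block mean of $\psi$ is within $\eta$ of $\bar\psi(0)$. By Lemma 1(b), this discards probability $o(1)$, so the dimension estimate persists. Let $\eta\to0$ and $T\to\infty$ slowly with $\varepsilon$. ∎

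For $b>32/\pi$, this subset has only one positive exponent, so the boundary is not a repeller. The boundary also contains a repelling fixed point, on the invariant line $x=0$ at the root of $\theta-\theta^3+\frac14$ in $(-\frac12,0)$. Theorems 1 and 2 thus cover saddles on which the number of unstable directions varies.

### 4.5. Non-uniformly hyperbolic atmospheres

We now drop (H1)–(H4). Let the $f_\theta$ be diffeomorphisms of a closed manifold $N$, and assume the following at $\theta=0$.

- **(G1)** The map $f_0$ has an ergodic SRB measure $\mu$ with no zero exponents and with $k\ge1$ positive exponents $\lambda_1\ge\dots\ge\lambda_k$.
- **(G2)** We have $\omega=a(\theta)+Lg(x,\theta)$ for a matrix $L$, with $a(0)=0$ and $\int g(x,0)\,d\mu=0$. For some matrix $M$, all eigenvalues of $Da(0)+LM$ have negative real part.
- **(G3)** The means of $g(\cdot,0)$ over periodic orbits homoclinically related to $\mu$ *surround* $0$, that is, their convex hull has $0$ in its interior.

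The matrix $M$ always exists when $L=I$. It also exists for a single forcing, such as a freshwater flux, with a nonzero component along the only unstable direction of a saddle.

**Theorem 3.** Under (G1)–(G3), for every $r>0$,

$$\dim_H\{z:|\theta_n|\le r\text{ for all }n\ge0\}\longrightarrow D\qquad(\varepsilon\to0).$$

In particular, suppose $F$ has two attractors outside $\{|\theta|\le r\}$ whose open basins have dense union. Then $\dim_H(\partial\mathcal B_+\cup\partial\mathcal B_-)\to D$.

For an uncoupled map, horseshoes of almost full unstable dimension were constructed in [20]. The additional task here is to hold the ocean in the small region where such a horseshoe persists.

*Proof.* Let $h=\lambda_1+\dots+\lambda_k$, which is the entropy of $\mu$. Put $\chi=\lambda_k/3$ and fix $0<\eta<\chi/4$. We may shrink $r$.

*Measures.* Katok's theorem [21; 22, Section 2] gives horseshoes homoclinically related to $\mu$ that carry ergodic measures $\nu$ arbitrarily close to $\mu$, weakly and in entropy. Choose finitely many periodic measures $\pi_i$ as in (G3) whose means surround $0$. Fix a small $\gamma>0$. Then take $\nu$ so close to $\mu$ that the $g$-means of $(1-\gamma)\nu+\gamma\pi_i$ still surround $0$.

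Homoclinically related horseshoes and periodic orbits lie in one transitive horseshoe $\Lambda$ [22]. On $\Lambda$, every invariant measure is a limit of ergodic ones, weakly and in entropy [23]. We obtain ergodic measures $\nu_i$ on $\Lambda$, as close to $\mu$ as we wish, with entropy above $h-\eta$ and with $g$-means $g_i$ surrounding $0$.

Partial sums of Lyapunov exponents are upper semicontinuous in the measure. With Ruelle's inequality, this gives

$$h-\eta<\sum_{j\le k}\lambda_j(\nu_i)<h+\eta,\qquad\lambda_k(\nu_i)>\lambda_k-2\eta>2\chi .$$

*Branches.* For large $n_0$, the continuous function $\psi=-n_0^{-1}\log\|(Df_0^{n_0}|_{E^u})^{-1}\|$ has mean above $2\chi$ for every $\nu_i$. Code $\Lambda$ by a transitive subshift of finite type, and fix a cylinder $R$ of diameter much less than a small number $\varrho$.

Apply the Shannon–McMillan–Breiman and Birkhoff theorems, and close up words with connecting words of bounded length. For a suitable large $n$, this gives for each $i$ at least $e^{n(h-2\eta)}$ fixed points of $f_0^n$ in $R$. Along their orbits, the means of $g$, $\psi$ and $\log|\det Df_0|_{E^u}|$ are as close as we wish to the $\nu_i$-means.

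Call a *disc* a $k$-dimensional graph of radius $\varrho$, centred near $R$ and tangent to a narrow unstable cone. For each of these periodic points, the graph transform gives a subdisc that shadows it for $n$ steps and is then mapped onto a disc. Distinct points give disjoint subdiscs, by expansivity. On each subdisc the Jacobian is at most $e^{n(h+2\eta)}$, and every tangent vector is stretched by at least $e^{n\chi}$.

With $n$ fixed there are finitely many branches. These properties therefore persist for $F^n$ on $\{|\theta|\le r\}$ when $r$ and $\varepsilon$ are small, for discs with slope $O_n(\varepsilon)$ in the slow directions.

*Steering.* Along a branch of family $i$, the ocean changes by

$$\varepsilon n\,(a(\theta)+L\tilde g)+O_n(\varepsilon^2),$$

with $\tilde g$ close to $g_i$. Since the $g_i$ surround $0$, there is a $c'>0$ such that every vector $\xi$ admits a family with $\xi\cdot\tilde g\le-c'|\xi|$ on all its branches.

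Choose an inner product with $\langle\theta,(Da(0)+LM)\theta\rangle\le-2c|\theta|^2$. On each disc use the family selected by $\xi=L^*\theta$ at its centre. For small $r$, every point of the selected subdiscs satisfies

$$\langle\theta,a(\theta)+L\tilde g\rangle\le-c|\theta|^2+\big(\|M\||\theta|-c'\big)|L^*\theta|+O_n(\varepsilon)\le-c|\theta|^2+O_n(\varepsilon).$$

Thus $|\theta|$ decreases over a block whenever $r/4\le|\theta|\le r$. Starting in $\{|\theta|<r/4\}$, the construction continues forever inside $\{|\theta|\le r\}$.

*Dimension.* Divide mass equally among children. A subdisc of generation $j$ has mass at most $e^{-jn(h-2\eta)}$, volume at least $ce^{-jn(h+2\eta)}$, and diameter at most $Ce^{-jn\chi}$. A ball of radius $\delta=e^{-jn\chi}$ therefore has mass at most

$$Ce^{4\eta jn}\delta^k=C\delta^{k-4\eta/\chi}.$$

So the limit set in each initial disc has dimension at least $k-4\eta/\chi$. Foliating an open set by initial discs and slicing gives dimension at least $D-4\eta/\chi$, and $\eta$ is arbitrary.

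Finally, under the additional assumption, these points lie in neither basin but in the closure of their union. ∎

## 5. Discussion

The law (13) has a simple reading. The outcome is decided by the initial displacement from $W$ plus the accumulated push of the weather, discounted at rate $\kappa$. A measurement resolves the weather up to time $t_\delta$, and the unresolved part has standard deviation $\sqrt\varepsilon\,s(w,t_\delta)$.

Timescale separation therefore has two opposite effects. It confines appreciable forecast error to a layer of width $\sqrt\varepsilon$. It also makes that error very costly to reduce: halving (15) takes $1/\alpha_0$ additional bits of precision.

For orientation, consider the Stommel model with the parameters of [2] and freshwater flux $0.9$. A hand calculation puts its saddle at $(T,S)\approx(0.656,0.584)$, with eigenvalues near $0.7$ and $-7.3$. With the maximal exponent $538$ reported there, the ratio in Theorem 1 is about $0.0013$, within the range found in [2]. The saddle spectrum reported in [2] contains no exponent near $0.7$. Section 4.4 shows that feedback can cause such a discrepancy without changing the leading-order codimension.

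This comparison is not a proof for that model. Lorenz-84 is a flow, and it is not known to satisfy analogues of our hyperbolicity assumptions. Our limit also keeps the coupling amplitudes fixed, whereas the homogenization limit in [2] lets them grow. The $o(1)$ terms come without rates, and Theorem 3 does not identify the order of the codimension. We have not treated transients in the monostable regime.

## 6. Conclusions

For the two-way coupled models of Section 2, the uncertainty exponent is, to leading order, the instability rate of the averaged ocean divided by the Lyapunov exponent of the atmosphere. No hyperbolicity of the chaotic saddle is required. At finite resolution, forecast probabilities follow the explicit law (13), and the best forecast error is given by (14). A boundary of almost full dimension also occurs for the much broader atmospheres of Theorem 3.

## Appendix A. Multiscale estimates

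We prove Lemma 1 using two classical facts, both uniform in $\theta$.

- Under $f_\theta$, means of smooth observables over a standard pair converge to their $\mu_\theta$-means at a rate $Cq^k$ with $q<1$ [12,17].
- The stable distribution $E^s_\theta$ is $C^1$ on $N$, since it has codimension one [24].

Let $g$ be smooth, put $\xi_k=g(z_k)-\bar g(\theta_k)$, and choose $m\asymp\log(1/\varepsilon)$ with $q^m\le\varepsilon$. We may assume $q\ge1/4$.

**Loss of memory.** We claim that

$$|\mathbb E_\ell\,\xi_k|\le C(q^k+\varepsilon m^2).\tag{A1}$$

By conditioning at step $k-m$, it suffices to take $k\le m$. Freeze $f_*=f_{\theta_\ell}$ and $g_*=g(\cdot,\theta_\ell)$, and put $A_j=g_*\circ f_*^{k-j-1}$. Then

$$g_*(x_k)-g_*(f_*^kx_0)=\sum_{j<k}\big[A_j(x_{j+1})-A_j(f_*x_j)\big].$$

Condition the $j$-th term on $\mathcal F_j$. It compares integrals of $A_j$ over two curves at $C^1$ distance $O(\varepsilon m)$. Interpolating the parameters $(\theta,\varepsilon)$ in $f$ joins them by curves $\gamma$ with bounded $C^2$ norm, uniformly transverse to $E^s_{\theta_\ell}$.

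Write the velocity of this interpolation as $a\gamma'+Y^s$, with $Y^s$ stable. By the second fact, $\|a\|_{C^1}+|Y^s|\le C\varepsilon m$. The stable part contributes $O(\varepsilon m)$, since $f_*$ contracts stable vectors. The other part is the integral of $a\,(A_j\circ\gamma)'$ against a standard density, which is $O(\varepsilon m)$ after integration by parts.

The sum is thus $O(\varepsilon m^2)$. The first fact and $|\theta_k-\theta_\ell|\le C\varepsilon m$ now give (A1).

**Martingale approximation.** Write $\mathbb E_j=\mathbb E_\ell[\,\cdot\mid\mathcal F_j]$. For $j\ge k$, expansion gives $|\xi_k-\mathbb E_j\xi_k|\le Cq^{j-k}$. Together with (A1), this yields

$$|(\mathbb E_j-\mathbb E_{j-1})\xi_k|\le C(q^{|j-k|}+\varepsilon m^2).$$

Hence

$$\Delta_j=\sum_{k\ge0:\ k-m<j\le k+m}(\mathbb E_j-\mathbb E_{j-1})\xi_k$$

are uniformly bounded martingale differences.

For fixed $k$, the terms telescope in $j$ to $\xi_k+O(q^k+\varepsilon m^2)$. Pairs $(j,k)$ on opposite sides of an endpoint of a summation window contribute $O(1+\varepsilon m^4)$ in total. Therefore, for all $n$ and $l$,

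$$\Big|\sum_{k=n}^{n+l-1}\xi_k-\sum_{j=n+1}^{n+l}\Delta_j\Big|\le C(1+l\varepsilon m^2).\tag{A2}$$

**Proof of (a).** Take $g=\omega$. Gronwall's inequality bounds the deviation by $C_T\,\varepsilon\,(1+\max_n|\sum_{k<n}\xi_k|)$. Apply (A2) and Azuma's maximal inequality, noting that $\varepsilon m^2=o(\sqrt\varepsilon)$.

**Proof of (b).** Approximate $g$ uniformly by a smooth function, and use (A2), Azuma's inequality and (a). For $I_n$, take $g$ to be a continuous extension of $\log\|Df_\theta|_{E^u}\|$ from the attractors. Attraction and cone contraction show that $\log(J_{k+1}/J_k)-g(z_k)\to0$ uniformly as $k\to\infty$ and $\varepsilon\to0$. Now use (6).

**Proof of (c).** Take $g=\omega$. For fixed $l$, the conditional second moment of a block of $l$ consecutive $\xi_k$ differs by $O_l(\varepsilon)$ from its frozen value. By exponential mixing, the frozen value is $l\,\Sigma(\theta_{\ell_n})+o(l)$, uniformly as $l\to\infty$. By (A2), the same expansion holds for the blocks of $\Delta_j$.

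Let $l\to\infty$ sufficiently slowly as $\varepsilon\to0$. The martingale blocks, multiplied by $\sqrt\varepsilon$, then tend uniformly to zero. By (a), their predictable covariance tends to $\int_0^t\Sigma(\phi^r\theta)\,dr$. The martingale functional central limit theorem [25, Theorem 7.1.4] gives

$$\sqrt\varepsilon\sum_{k<t/\varepsilon}\xi_k\Rightarrow\int_0^t\Sigma(\phi^r\theta)^{1/2}dB_r.$$

By Taylor's formula and (a), the rescaled deviation solves the linearized averaged equation driven by this sum, up to an error that tends to zero in probability. The solution map is continuous, which proves (c). ∎
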